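\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{corollary}[theorem]{\sc Corollary\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}
\numberwithin{equation}{section}

\begin{document}

\title{On the uniqueness of stable critical points of Ginzburg-Landau functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

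\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu proved that, for a strictly convex potential and boundary data in a half-space, the $\R^n$-valued minimisers of the Ginzburg-Landau functional are unique up to orthogonal transformations. We extend this classification from minimisers to all stable critical points, on every domain and for every $\eps>0$, when the projection of the boundary data onto some subspace of dimension $d\geq3$ lies in an explicit circular cone. The cone opens up to a half-space as $d\to\infty$, and its aperture is optimal for $d=3$ and for every $d\geq 6$. We also weaken the strict convexity assumption in the theorem on minimisers, and treat stable weakly harmonic maps.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^m$, $m\geq1$, be a bounded connected open set with smooth boundary. For $\eps>0$ we study the energy
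\[
E_\eps(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2)\Big]\,dx
\]
on the set
\[
\mcA=\{u\in H^1(\Omega;\R^n):\ u=u_{bd}\text{ on }\partial\Omega\},\qquad u_{bd}\in H^{1/2}\cap L^\infty(\partial\Omega;\R^n).
\]
Throughout the paper,
\be\label{ass:W}
W\in C^1((-\infty,1])\text{ is convex},\qquad W(0)=0,\qquad W(t)>0\text{ for }t\neq0 .
\ee
We write $V$ for the smallest subspace of $\R^n$ such that $u_{bd}\in V$ a.e. A critical point $u\in\mcA\cap L^\infty$ is called \emph{stable} if
\be\label{def:stable}
\liminf_{t\to0}\frac{E_\eps(u+tv)-E_\eps(u)}{t^2}\geq0\qquad\text{for all }v\in H^1_0\cap L^\infty(\Omega;\R^n).
\ee
For $W\in C^2$ this says that the second variation is non-negative. Every local minimiser of finite energy in the $H^1$ topology is a stable critical point.

Our starting point is the work of Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ}. They assume that $W$ is strictly convex and that
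\be\label{ass:bd}
u_{bd}\cdot e\geq0\quad\text{a.e. on }\partial\Omega
\ee
for some $e\in\bS^{n-1}$. They prove that any two minimisers differ by an orthogonal transformation fixing $V$ pointwise \cite[Theorems 1.3 and 1.4]{INSZ}. For harmonic maps this goes back to Sandier and Shafrir \cite{SS}. They also show that a critical point $u$ is a minimiser if $u\cdot e>0$ in $\Omega$, or if $u$ is stable and $u\cdot e\equiv0$ in $\Omega$. Both criteria require knowing the sign of the solution inside the domain.

Much of the subsequent work concerns vortices. Ignat and Rus \cite{IR} treated vortex sheets in cylinders. The minimality of the degree-one vortex in a ball for all $\eps$ was proved by Chen, Liu, Wei and Yang \cite{CLWY} in dimension two and by Ignat and Nguyen \cite{IN} in all dimensions. Liu and Zhao \cite{LZ} classified the stable solutions $\R^2\to\R^2$ whose modulus tends to one at infinity. For general potentials, see the estimates in \cite{INSZ26}, where a further paper on uniqueness is announced.

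We ask here when the classification of \cite{INSZ} holds for \emph{all stable critical points}, assuming something only about the range of $u_{bd}$. We are not aware of an earlier answer. The simplest form of ours is the following.

\begin{theorem}\label{thm:simple}
Let $n\geq4$, let $W$ be strictly convex, and suppose that $u_{bd}\not\equiv0$ and
\[
u_{bd}\cdot e\geq\frac{|u_{bd}|}{n-2}\quad\text{a.e. on }\partial\Omega .
\]
Then, for every $\eps>0$, $E_\eps$ has exactly one stable critical point in $\mcA$, namely its minimiser.
\end{theorem}

For the sharp form we define numbers $\delta_d$, $d\geq3$. Set $\delta_3=1$ and $\delta_4=\frac12$, and let
\be\label{def:Lambda}
\Lambda_d(\alpha,\ell)=(d-2)(\tan\alpha-\cot\ell)\Big(\ell\cos^2\alpha+\frac12\sin\alpha\cos\alpha\Big).
\ee
For fixed $\alpha\in(0,\frac\pi2)$, this increases from $0$ to $\infty$ as $\ell$ runs through $(\frac\pi2-\alpha,\pi)$. For $d\geq5$ we define $\alpha_d$, $\ell_d\in(\frac\pi2-\alpha_d,\pi)$ and $\delta_d$ by
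\be\label{def:delta}
\alpha_d=\frac12\arccos\Big(-\frac2{d-2}\Big),\qquad\Lambda_d(\alpha_d,\ell_d)=1,\qquad\delta_d=-\cos(\alpha_d+\ell_d).
\ee
Thus $\delta_5\approx0.292$ and $\delta_6\approx0.209$. We shall see that
\be\label{eq:asym}
0<\delta_d\leq\frac1{d-2},\qquad\lim_{d\to\infty}d\,\delta_d=\frac4{\pi+2}.
\ee
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$, and let $P_Y$ denote the orthogonal projection onto a subspace $Y$. Our main result is:

\begin{theorem}\label{thm:main}
Let $m,n\geq1$ and $\eps>0$, and assume \eqref{ass:W} and \eqref{ass:bd}. Then $E_\eps$ has a minimiser $u_\eps$ in $\mcA$, and the following hold.
\begin{enumerate}
\item Suppose that $W'$ takes the value $\eps^2\lambda_1(\Omega)$ at most once. Then the set of minimisers is
\be\label{eq:orbit}
\{Ru_\eps:\ R\in O(n),\ Rx=x\text{ for all }x\in V\}.
\ee
It is a singleton if and only if $u_\eps(\Omega)\subset V$, and this is always so when $u_{bd}\cdot e\not\equiv0$.

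\item Suppose that some subspace $Y\subset\R^n$ of dimension $d\geq3$ contains $e$ and satisfies
\be\label{ass:cone}
u_{bd}\cdot e\geq\delta_d\,|P_Yu_{bd}|\quad\text{a.e. on }\partial\Omega.
\ee
If $d=3$, suppose also that $W'$ is locally Lipschitz. Then every stable critical point of $E_\eps$ in $\mcA$ is a minimiser.
\end{enumerate}
When both sets of hypotheses hold, \eqref{eq:orbit} is therefore the set of all stable critical points.
\end{theorem}

Point 2 is the main contribution. Point 1 contains the uniqueness theorem of \cite{INSZ} and is proved by refining their argument. Its hypothesis on $W'$ cannot be dropped: if $u_{bd}=0$ and $W'\equiv\eps^2\lambda_1(\Omega)$ on $[\frac12,1]$, then $\f e$ is a minimiser for every small first eigenfunction $\f$, by \eqref{eq:diff} below.

Theorem \ref{thm:simple} follows by taking $Y=\R^n$. Taking instead $Y\subset V^\perp$, or $Y\subset\R e\oplus V^\perp$, gives a statement with no constants in it.

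\begin{corollary}\label{cor:codim}
Let $W'$ be locally Lipschitz. Suppose that $V$ has codimension at least $3$ in $\R^n$, or that $V$ has codimension at least $2$ and \eqref{ass:bd} holds for a unit vector $e\in V$. Then, for every $\eps>0$, every stable critical point of $E_\eps$ in $\mcA$ is a minimiser.
\end{corollary}

Thus, for arbitrary boundary data, three additional target dimensions remove all non-minimising stable critical points. The next result shows that \eqref{ass:bd} alone does not, and that the cone in \eqref{ass:cone} is the right one.

\begin{theorem}\label{thm:sharp}
Let $n=d$, where $d=3$ or $d\geq6$, and let $0<\delta<\delta_d$. There exist a smooth bounded domain $\Omega\subset\R^m$ with $m\leq d$, and smooth boundary data with $u_{bd}\cdot e\geq\delta|u_{bd}|$, with the following property. For every $W$ satisfying \eqref{ass:W} and all small $\eps>0$, $E_\eps$ has a local minimiser in $\mcA$ which is not a minimiser.

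The same is true for $(d,\delta)=(2,1)$, $(4,0.41)$ and $(5,0.27)$.
\end{theorem}

\begin{remark}
The restriction $d\geq3$ is therefore necessary. For $d=3$ and $d\geq6$, $\delta_d$ is the smallest constant in \eqref{ass:cone} that works for all domains and all $\eps$. For $d=4$ and $d=5$ we do not determine the smallest constant. We only locate it in $[0.41,0.5]$ and $[0.27,\delta_5]$ respectively.
\end{remark}

\noindent{\bf Harmonic map problem.} A weakly harmonic map $u\in H^1(\Omega;\bS^{n-1})$ is called stable if
\[
\int_\Omega\big[|\nabla v|^2-|\nabla u|^2|v|^2\big]\,dx\geq0\quad\text{for all }v\in H^1_0\cap L^\infty(\Omega;\R^n)\text{ with }u\cdot v=0.
\]
The following result assumes neither regularity nor stationarity.

\begin{theorem}\label{thm:HM}
Let $m\geq1$ and $n\geq4$, and let $u_{bd}\in H^{1/2}(\partial\Omega;\bS^{n-1})$ satisfy $u_{bd}\cdot e\geq\delta_n$ a.e. Then there is exactly one stable weakly harmonic map in $\mcA\cap H^1(\Omega;\bS^{n-1})$, namely the minimising one.
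\end{theorem}

We do not claim that $\delta_n$ is optimal here, since the data in our examples for $d\geq4$ vanish on part of $\partial\Omega$.

\medskip

\noindent{\bf Ideas of the proofs.} Summing the second variation over a family of vector fields on the target sphere is a classical device; see Leung \cite{Leung} and Schoen and Uhlenbeck \cite{SU}. On finite graphs without boundary, Markdahl, Thunberg and Gon\c{c}alves \cite{MTG} proved that stable configurations in $\bS^{d-1}$, $d\geq3$, are constant; see also McRae and Boumal \cite{MB}. Corollary \ref{cor:codim} is a relative of these results.

In our setting the vector fields must vanish on the spherical cap containing the directions of the boundary data. This rules out the usual conformal fields unless the cap is a point. We construct suitable fields by combining the second variation with a first variation identity, and optimise them through a Riccati-type formula. The extremal configuration is a small sphere $\bS^{d-2}\subset\bS^{d-1}$ joined to the cap by meridians. We reproduce it in a thin Euclidean domain, using the scheme of Kohn and Sternberg \cite{KS} and the energy splitting of Lassoued and Mironescu \cite{LM}.

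\medskip

Sections \ref{sec:min} and \ref{sec:stable} prove the two points of Theorem \ref{thm:main}. Section \ref{sec:sharp} constructs the examples of Theorem \ref{thm:sharp}, and Section \ref{sec:HM} deals with harmonic maps.

\section{Uniqueness of minimisers. Proof of Theorem \ref{thm:main}, point 1}\label{sec:min}

Minimisers exist by the direct method. Minimisers and local minimisers are bounded. Indeed, for $L\geq\max(1,\|u_{bd}\|_\infty)$, projecting $u$ onto the ball of radius $L$ strictly lowers a finite energy unless $|u|\leq L$, and these projections tend to $u$ in $H^1$ as $L\to\infty$.

A bounded critical point $u$ solves
\[
-\Delta u=qu,\qquad q:=\eps^{-2}W'(1-|u|^2)\in L^\infty(\Omega).
\]
Hence $u\in W^{2,p}_{loc}\cap C^1(\Omega)$ for all $p<\infty$, and $q$ is continuous. For scalar or vector-valued $v$, set
\be\label{def:Q}
Q(v)=\int_\Omega\big[|\nabla v|^2-q|v|^2\big]\,dx.
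\ee
Let $\mcB(t_1,t_0)=W(t_1)-W(t_0)-W'(t_0)(t_1-t_0)\geq0$. Expanding the energy and using the equation gives
\be\label{eq:diff}
E_\eps(u+v)-E_\eps(u)=\frac12Q(v)+\frac1{2\eps^2}\int_\Omega\mcB(1-|u+v|^2,1-|u|^2)\,dx,\qquad v\in H_0^1.
\ee
So $u$ is a minimiser as soon as $Q\geq0$ on $H_0^1(\Omega)$. If $v$ is bounded and $u\cdot v=0$, the last integral with $tv$ in place of $v$ is $o(t^2)$. Thus a stable critical point satisfies
\be\label{eq:transv}
Q(v)\geq0\quad\text{for all }v\in H_0^1\cap L^\infty(\Omega;\R^n)\text{ with }u\cdot v=0.
\ee

We use three facts. The first two are the tools of \cite[Sections 2 and 3]{INSZ}.
\begin{itemize}
\item[(F1)] If $\Phi\in H^1(\Omega)$ solves $-\Delta\Phi=q\Phi$, with $\Phi\geq0$ and $\Phi\not\equiv0$, then $\Phi>0$ and $Q(\f)\geq\int_\Omega\Phi^2|\nabla(\f/\Phi)|^2$ for all $\f\in H^1_0(\Omega)$. This is the strong maximum principle together with the Hardy decomposition.
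\item[(F2)] If $u$ is stable and $y\cdot u\equiv0$ for some $y\in\R^n\setminus\{0\}$, then $Q\geq0$ on $H^1_0(\Omega)$. This follows from \eqref{eq:transv} with $v=\f y$.
\item[(F3)] A solution $\zeta\in H^2_{loc}(\Omega)$ of $-\Delta\zeta=q\zeta$ that vanishes on a ball vanishes in $\Omega$. This is unique continuation for bounded potentials; see e.g. \cite[Section 17.2]{Hor}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}, point 1] Let $u$ be a minimiser.

\medskip
\noindent{\it Step 1: $Q\geq0$.} We follow \cite{INSZ}. By \eqref{ass:bd}, replacing the component $u\cdot e$ by $|u\cdot e|$ produces another minimiser, with the same $q$. So $|u\cdot e|$ solves the linear equation, and either (F1) or (F2) gives $Q\geq0$. We also obtain from (F1), using only \eqref{ass:W} and \eqref{ass:bd}, that
\be\label{eq:pos}
u\cdot e>0\text{ in }\Omega\quad\text{if }u_{bd}\cdot e\not\equiv0.
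\ee
In that case $u\cdot e\notin H_0^1$, so (F1) shows that $Q$ is positive definite, and $u$ is the only minimiser by \eqref{eq:diff}.

\medskip
\noindent{\it Step 2: Comparison of two minimisers.} Let $\tilde u\neq u$ be a minimiser. Both terms on the right of \eqref{eq:diff} vanish for $v=\tilde u-u$. Thus zero is the first Dirichlet eigenvalue of $-\Delta-q$, and $\tilde u=u+\Phi y$, where $\Phi\in H^1_0(\Omega)$ is a positive eigenfunction and $y$ is a unit vector. We have
\[
|\tilde u|^2-|u|^2=\Phi\zeta,\qquad\zeta:=2y\cdot u+\Phi,\qquad-\Delta\zeta=q\zeta.
\]
Suppose that $\zeta\equiv0$. Then $\tilde u=u-2(y\cdot u)y$. Moreover $y\cdot u\in H^1_0(\Omega)$, so $y\perp V$. Hence $\tilde u$ is obtained from $u$ by a reflection fixing $V$.

\medskip
\noindent{\it Step 3: $\zeta\equiv0$.} Suppose not. At a point $x$ with $\zeta(x)\neq0$, the vanishing of $\mcB$ shows that $W'\equiv\eps^2q(x)$ on a non-degenerate interval. Only countably many values of $W'$ arise in this way. Since $q$ is continuous, it is locally constant on $\{\zeta\neq0\}$. It is also constant near any point where $\zeta=0$ and $\nabla\zeta\neq0$, because the zero set is a $C^1$ hypersurface there.

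Fix $x_0$ with $\zeta(x_0)\neq0$, and let $U$ be the interior of $\{q=q(x_0)\}$. By the above, $\zeta$ and $\nabla\zeta$ vanish on $\Omega\cap\partial U$. If a continuous function $f\in H^1_{loc}(\Omega)$ vanishes on $\Omega\cap\partial U$, then $f1_U\in H^1_{loc}(\Omega)$, with gradient $1_U\nabla f$. Applying this to $\zeta$ and $\nabla\zeta$, we see that $\zeta1_U$ solves the same equation as $\zeta$. By (F3), $\zeta-\zeta1_U\equiv0$. By (F3) again, $\Omega\setminus U$ has empty interior.

So $q$ is constant, and $q=\lambda_1(\Omega)$ because $\Phi>0$. Then $W'\equiv\eps^2\lambda_1(\Omega)$ on an interval, contrary to the hypothesis.

\medskip
Conversely, every element of \eqref{eq:orbit} is a minimiser. This set is a singleton exactly when $u_\eps$ has no component in $V^\perp$.
\end{proof}

\section{Minimality of stable critical points. Proof of Theorem \ref{thm:main}, point 2}\label{sec:stable}

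Identify $Y$ with $\R^d$ and $e$ with $e_d$, and put $K=d-2$. We use polar coordinates on $\bS^{d-1}$ centred at $-e$:
\[
\omega=s\,\xi-c\,e,\qquad\nu:=\partial_\theta\omega=c\,\xi+s\,e,\qquad s=\sin\theta,\quad c=\cos\theta,
\]
where $\theta\in[0,\pi]$ and $\xi\in\bS^{d-2}\subset e^\perp$. For $\beta\in(\frac\pi2,\pi]$, the cap $\{\omega\cdot e\geq-\cos\beta\}$ is $\{\theta\geq\beta\}$.

We call $(f,g,h,\psi)$ \emph{$\beta$-admissible} if these four functions are continuous and piecewise $C^1$ on $[0,\pi]$, vanish on $[\beta,\pi]$, and satisfy $f(0)=\psi(0)=0$ and $g(0)=h(0)$. We then set $z=gc-h$ and
\be\label{def:ab}
\begin{aligned}
a&=f'^2+g'^2+K(h'^2-h^2)+\psi',\\
b&=f^2\cos2\theta+2z^2-Kh^2s^2+\psi sc .
\end{aligned}
\ee
We also define tangent vector fields on $\bS^{d-1}$ by
\[
Z=\psi\nu,\qquad X_0=f\nu,\qquad X_i=g\,\xi_i\nu+h\,(e_i-\xi_i\xi)\quad(1\leq i\leq d-1).
\]
They vanish on the cap. They are Lipschitz, also at the poles, because $X_i=he_i+\xi_i(z\xi+gs\,e)$ and $f,\psi,z,gs$ vanish at $0$ and $\pi$.

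\begin{lemma}\label{lem:id}
Let $q\in L^1(\Omega)$, and let $w\in H^1\cap L^\infty(\Omega;\R^d)$ solve $-\Delta w=qw$, with $w\cdot e\geq-|w|\cos\beta$ on $\partial\Omega$. Write $w=\rho\omega$ with $\rho=|w|$, and let $\Omega_\beta=\{\rho>0,\ 0<\theta<\beta\}$. For any $\beta$-admissible functions, the maps $v_i=\rho X_i(\omega)$ belong to $H_0^1\cap L^\infty$, satisfy $v_i\cdot w=0$, and
\be\label{eq:id}
\sum_{i=0}^{d-1}Q(v_i)=\int_{\Omega_\beta}\rho^2\big[a(\theta)|\nabla\theta|^2+b(\theta)|\nabla\xi|^2\big]\,dx,
\ee
where $Q$ is defined by \eqref{def:Q}.
\end{lemma}

\begin{proof}
Let $X$ be one of the fields above. The maps $\rho X(\omega)$ and $|X(\omega)|^2w$ are one-homogeneous Lipschitz functions of $w$ that vanish on the cone containing the trace of $w$. They therefore lie in $H_0^1\cap L^\infty$ and can be used as test functions. Gradients of Sobolev functions vanish a.e. on level sets, so the sets $\{\rho=0\}$ and $\{\omega=\pm e\}$ contribute nothing to the final formulas. We write $X$ for $X(\omega)$.

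\medskip
\noindent{\it Step 1: Elimination of $q$.} Testing the equation with $|X|^2w$ gives
\[
\int q\rho^2|X|^2=\int\big(|\nabla\rho|^2+\rho^2|\nabla\omega|^2\big)|X|^2+\rho\nabla\rho\cdot\nabla|X|^2 .
\]
Subtracting this from $\int|\nabla(\rho X)|^2$, we get
\be\label{eq:second}
Q(\rho X)=\int\rho^2\big[|\nabla X|^2-|\nabla\omega|^2|X|^2\big].
\ee
Testing with $\rho Z$ and using $\omega\cdot Z=0$ gives
\be\label{eq:first}
\int\rho^2\,\nabla\omega\cdot\nabla Z=0 .
\ee

\noindent{\it Step 2: The integrands.} For a partial derivative $\partial$ we have $\partial\omega=\nu\,\partial\theta+s\,\partial\xi$ and $\partial\nu=-\omega\,\partial\theta+c\,\partial\xi$. Hence $|\nabla\omega|^2=|\nabla\theta|^2+s^2|\nabla\xi|^2$, and
\begin{align*}
\nabla\omega\cdot\nabla Z&=\psi'|\nabla\theta|^2+\psi sc\,|\nabla\xi|^2,\\
|\nabla X_0|^2-|\nabla\omega|^2|X_0|^2&=f'^2|\nabla\theta|^2+f^2\cos2\theta\,|\nabla\xi|^2 .
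\end{align*}
For $i\geq1$,
\[
\partial X_i=\big[\xi_i(g'\nu-g\omega)+h'(e_i-\xi_i\xi)\big]\partial\theta+(g\nu-h\xi)\,\partial\xi_i+z\,\xi_i\,\partial\xi .
\]
When we square and sum over $i$, the mixed terms disappear. Indeed, $\sum\xi_i\partial\xi_i=0$, $\sum\xi_i(e_i-\xi_i\xi)=0$, and both $\partial\xi$ and $e_i-\xi_i\xi$ are orthogonal to $\xi$ and $e$. Since $|g\nu-h\xi|^2=z^2+g^2s^2$, we obtain
\[
\sum_{i\geq1}|\nabla X_i|^2=(g'^2+g^2+Kh'^2)|\nabla\theta|^2+(2z^2+g^2s^2)|\nabla\xi|^2,\qquad\sum_{i\geq1}|X_i|^2=g^2+Kh^2 .
\]
Summing \eqref{eq:second} over $i$ and adding \eqref{eq:first} yields \eqref{eq:id}.
\end{proof}

Next we record the properties of the constants in \eqref{def:delta}.

\begin{lemma}\label{lem:const}
The relations \eqref{eq:asym} hold. For $d\geq5$ we have $\ell_d<\frac\pi4$ and $\frac\pi2<\alpha_d+\ell_d<\pi-\alpha_d$.
\end{lemma}

\begin{proof}
Let $K\geq3$ and $\alpha=\alpha_d=\frac\pi4+\frac12\arcsin\frac2K$. We can write
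\be\label{eq:Lam2}
\Lambda_d(\alpha,\ell)=-K\cos(\alpha+\ell)\,\frac{\ell\cos\alpha+\frac12\sin\alpha}{\sin\ell}.
\ee
Since $\tan\alpha\leq\sqrt5<2\arctan\sqrt5$ and $x\mapsto(\tan x)/x$ is increasing, we have $\tan\alpha<2\alpha$. By concavity, for $\ell\in(0,\pi)$,
\[
\sin\ell\leq\sin\alpha+(\ell-\alpha)\cos\alpha<\ell\cos\alpha+\tfrac12\sin\alpha .
\]
Thus $\Lambda_d(\alpha,\ell)>1$ when $\alpha+\ell=\frac\pi2+\arcsin\frac1K$. By monotonicity,
\[
\frac\pi2<\alpha+\ell_d<\frac\pi2+\arcsin\frac1K.
\]
This gives $0<\delta_d<\frac1K$. It also gives $\ell_d<\frac\pi4$, by convexity of $\arcsin$. Next, $\cos^2\alpha=\frac{K-2}{2K}>\frac1{K^2}$, so $\delta_d<\cos\alpha$, that is, $\alpha+\ell_d<\pi-\alpha$. Finally, $\alpha_d,\ell_d\to\frac\pi4$ as $d\to\infty$, and \eqref{eq:Lam2} gives $K\delta_d\to4/(\pi+2)$.
\end{proof}

The key step is the choice of the four functions.

\begin{lemma}\label{lem:prof}
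Let $\beta=\arccos(-\delta_d)$. There are $\beta$-admissible functions with the following properties.
\begin{enumerate}
\item If $d=3$, then $a=b=0$ and $f=\sin\theta$.
\item If $d\geq4$, then $a\leq0$ and $b\leq0$ on $(0,\beta)$. Moreover, $a<0$ on some interval, and $b<0$ on $(0,\beta)$ except possibly at one point $\alpha\in(0,\frac\pi2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\it Case 1: $d=3$.} Here $\beta=\pi$ and $K=1$. Take $f=s$, $g=h=1+c$ and $\psi=s(2+c)$. Then $z=-s^2$, and substitution in \eqref{def:ab} gives $a=b=0$.

\medskip
\noindent{\it Case 2: $d=4$.} Here $K=2$, and $c\in[-\frac12,1]$ on $[0,\beta]$. Let $c_0=\frac{\sqrt3-1}2$, so that $c_0^2+c_0=\frac12$. On $[0,\beta]$ set
\[
g=h=c+\frac12,\qquad\sigma=\frac{hs}{1+c},\qquad f=\frac{2\sigma}{\sqrt7},\qquad\psi=2sh+(1+c_0)\sigma .
\]
Then $z=-\sigma s$ and $(1+c)\sigma'=h-s^2=(c-c_0)(1+c+c_0)$. Therefore
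\[
a=\frac47\sigma'^2+s^2-h+(1+c_0)\sigma'=\Big(\frac47-\frac{1+c}{1+c+c_0}\Big)\sigma'^2\leq\Big(\frac47-\frac1{\sqrt3}\Big)\sigma'^2,
\]
which is negative unless $c=c_0$. Similarly,
\[
b=\frac{10-6c^2}7\,\sigma^2-(1-c_0c)\,\sigma s=-\frac{\sigma s}{7(1+c)}\,\Pi(c),
\]
where
\[
\Pi(c)=2-3c+3c^2(1+2c)-7c_0\,c(1+c).
\]
For $c\in[-\frac12,0]$ it is clear that $\Pi(c)\geq2$. For $c>0$, we use $7c_0<2.6$ and $c^2\geq c-\frac14$ to get
\[
\Pi(c)\geq2-5.6c+0.4c^2+6c^3\geq1.9-5.2c+6c^3 .
\]
This is positive, because $0.95+0.95+6c^3\geq3(5.415)^{1/3}c>5.25c$ by the inequality of arithmetic and geometric means. So $b<0$ on $(0,\beta)$.

\medskip
\noindent{\it Case 3: $d\geq5$.} Write $\alpha=\alpha_d$ and $\ell=\ell_d$, so that $\beta=\alpha+\ell$. We take $f=0$.

\smallskip
\noindent{\it Step 1: A Riccati-type formula.} For $\theta\neq\frac\pi2$ put
\[
M=\frac{2z^2}{sc}-Kh^2\tan\theta,\qquad F=M+\psi,\qquad\mcR=\frac{2z^2}{s^2c^2}\Big(\cos2\theta+\frac2K\Big),
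\]
and
\[
G_1=\frac{2z}s,\qquad G_2=-h\tan\theta-\frac{2z}{Ksc}.
\]
As a function of $(\theta,g,h)$, $M$ satisfies $\partial_gM=2G_1$ and $\partial_hM=2KG_2$. Also $M=gG_1+KhG_2$, and
\[
\partial_\theta M=-\frac{4zg}c-\frac{2z^2\cos2\theta}{s^2c^2}-\frac{Kh^2}{c^2}=\mcR-G_1^2-KG_2^2-Kh^2 .
\]
Completing squares, we find that for any choice of $g,h,\psi$,
\be\label{eq:ric}
a=F'-\mcR+(g'-G_1)^2+K(h'-G_2)^2,\qquad b=sc\,F .
\ee
The factor $\cos2\theta+\frac2K$ is positive on $(0,\alpha)$. By Lemma \ref{lem:const} it is negative on $(\alpha,\beta]$.

\smallskip
\noindent{\it Step 2: The interval $[\alpha,\beta]$.} Here we set
\[
g=\beta-\theta,\qquad h=\Big(\ell\cos\alpha+\frac12\sin\alpha\Big)\frac{\sin(\beta-\theta)}{\sin\ell},\qquad\psi=-gg'-Khh' .
\]
These functions vanish at $\beta$, and $a=0$ because $g''=0$ and $h''=-h$. At $\theta=\alpha$ we have $z=-\frac12\sin\alpha$, so $g'=G_1$ there. The equality $h'=G_2$ at $\alpha$ is exactly the equation $\Lambda_d(\alpha,\ell)=1$. Hence $F(\alpha)=0$, and clearly $F(\beta)=0$.

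By \eqref{eq:ric}, $F'\leq\mcR$, and $\mcR<0$ except at the isolated zeros of the analytic function $z$. So $F$ is strictly decreasing on $[\alpha,\frac\pi2)$ and on $(\frac\pi2,\beta]$. It is thus negative on $(\alpha,\frac\pi2)$ and positive on $(\frac\pi2,\beta)$, and $b=scF<0$ on both intervals. Finally, $b(\frac\pi2)=(2-K)h(\frac\pi2)^2<0$.

\smallskip
\noindent{\it Step 3: The interval $[0,\alpha]$.} Continue $(g,h)$ to $(0,\alpha]$ as the solution of the linear system $g'=G_1$, $h'=G_2$. Then
\[
z'=\Big(\frac{2c}s-\tan\theta+\frac2{Ksc}\Big)z,\qquad\text{so}\qquad z=Cs^2c\,(\tan\theta)^{2/K}\quad\text{with }C\neq0 .
\]
It follows that $g$, $h$ and $M$ extend to $C^1$ functions on $[0,\alpha]$, with $g(0)=h(0)$ and $M(0)=0$. Moreover, $\mcR$ is continuous on $[0,\alpha]$ and positive on $(0,\alpha)$. Define $\psi=F-M$, where
\[
F(\theta)=-\frac\theta\alpha\int_\theta^\alpha\mcR .
\]
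Then $\psi(0)=0$, and $\psi$ is continuous at $\alpha$ because $F(\alpha)=0$. On $(0,\alpha)$ we have $F<0$ and $F'<\mcR$. By \eqref{eq:ric}, $a<0$ and $b<0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, point 2]
Let $u$ be a stable critical point. By \eqref{eq:diff} it suffices to prove that $Q\geq0$ on $H^1_0(\Omega)$. We apply Lemma \ref{lem:id} to $w=P_Yu\in C^1(\Omega)$, with the functions of Lemma \ref{lem:prof}. Since $v_i$ takes values in $Y$, we have $u\cdot v_i=w\cdot v_i=0$, so $Q(v_i)\geq0$ by \eqref{eq:transv}. The right side of \eqref{eq:id} is non-positive. Hence every $Q(v_i)$ vanishes, and so do both terms of the integrand in \eqref{eq:id}.

\medskip
\noindent{\it Case 1: $d\geq4$, and $w\cdot e\geq\delta_d|w|$ throughout $\Omega$.} Then $u\cdot e\geq0$, and (F1) or (F2) applies.

\medskip
\noindent{\it Case 2: $d\geq4$, and the open set $O=\{\rho>0,\ \theta<\beta\}$ is not empty.} We claim that, on some ball, $w$ takes its values in a fixed two-dimensional subspace.

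If $\theta\notin\{0,\alpha\}$ at some point of $O$, then $b(\theta)<0$ near that point. So $\xi$ is constant on a ball, which proves the claim. Otherwise $\theta\equiv0$ or $\theta\equiv\alpha$ on a ball in $O$. In the first case $w$ is parallel to $e$ there. In the second case $\rho=-w\cdot e/\cos\alpha$ solves $-\Delta\rho=q\rho$ on the ball. The equation for $w$ gives $-\Delta\rho+\rho|\nabla\omega|^2=q\rho$, so $\omega$ is constant there. The claim follows.

Consequently $y\cdot u=y\cdot w$ vanishes on a ball for some $y\in Y\setminus\{0\}$. By (F3) it vanishes in $\Omega$, and (F2) applies.

\medskip
\noindent{\it Case 3: $d=3$.} Since $W'$ is locally Lipschitz, $\mcB(t_1,t_0)\leq C(t_1-t_0)^2$ on bounded sets. By \eqref{def:stable} and \eqref{eq:diff}, there is a constant $C'$ such that
\[
Q(v)+C'\int_\Omega(u\cdot v)^2\,dx\geq0\qquad\text{for all }v\in H_0^1\cap L^\infty(\Omega;\R^n).
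\]
This quadratic form vanishes at $v_0$, so $v_0$ lies in its kernel. As $u\cdot v_0=0$, this means that $-\Delta v_0=qv_0$. Thus $v_0\cdot e=\rho\sin^2\theta$ is a non-negative solution. If it is not identically zero, (F1) applies. Otherwise $w$ is everywhere parallel to $e$, and (F2) applies.
\end{proof}

\section{Optimality of the cone. Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first find local minimisers of sphere-valued problems, and then transfer them to $E_\eps$. We need local minimality in $L^2$, which for sphere-valued maps follows from positivity of the second variation.

\begin{lemma}\label{lem:L2}
Let $\Sigma$ be a compact Riemannian manifold, possibly with boundary, and let $v_*\in C^\infty(\Sigma;\bS^{d-1})$. Let $P:\Sigma\times\bS^{d-1}\to\R$ be continuous, and smooth near the graph of $v_*$. Consider
\[
J(v)=\int_\Sigma|\nabla v|^2+P(x,v),\qquad v\in H^1(\Sigma;\bS^{d-1}),\quad v=v_*\text{ on }\partial\Sigma .
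\]
Suppose that $v_*$ is a critical point, and that
\[
I(X):=\int_\Sigma|\nabla X|^2-|\nabla v_*|^2|X|^2+\tfrac12\Hess P(x,v_*)(X,X)>0
\]
for all non-zero $X\in H^1(\Sigma;\R^d)$ with $X\cdot v_*=0$ and $X=0$ on $\partial\Sigma$. Here the Hessian is taken on $\bS^{d-1}$. Then there is $r_0>0$ such that $J(v)>J(v_*)$ whenever $0<\|v-v_*\|_{L^2}\leq r_0$.
\end{lemma}

\begin{proof}
Let $y=v-v_*$. Then $y\cdot v_*=-\frac12|y|^2$. If $y^\top$ is the part of $y$ orthogonal to $v_*$, the Euler-Lagrange equation and Taylor's formula give
\[
J(v)-J(v_*)=\int_\Sigma|\nabla y|^2-|\nabla v_*|^2|y|^2+\tfrac12\Hess P(x,v_*)(y^\top,y^\top)+O(|y|^3).
\]
The remainder is uniform for $|y|\leq2$, since $P$ is bounded.

Suppose that $0\neq y_j\to0$ in $L^2$ and $J(v_*+y_j)\leq J(v_*)$. Then $X_j=y_j/\|y_j\|_{L^2}$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $X\neq0$. As the $y_j$ are uniformly bounded and tend to zero in measure, $\int|y_j||X_j|^2\to0$ and $X\cdot v_*=0$. Lower semicontinuity now gives $I(X)\leq0$, a contradiction.
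\end{proof}

In the next lemma, the part of the boundary where $u_{bd}=0$ imposes no condition on the limiting sphere-valued map.

\begin{lemma}\label{lem:GL}
Let $\chi\in C^\infty(\partial\Omega;[0,1])$ with $\Gamma=\{\chi>0\}\neq\emptyset$, and let $v^0:\overline\Omega\to\bS^{d-1}$ be Lipschitz. Let $U\subset\Omega$ be open with $\overline U\subset\Omega\cup\Gamma$, let $v_*\in L^2(U;\R^d)$, and let $r>\|v^0-v_*\|_{L^2(U)}$. Assume that
\be\label{eq:barrier}
\int_\Omega|\nabla v|^2>\int_\Omega|\nabla v^0|^2
\ee
for every $v\in H^1(\Omega;\bS^{d-1})$ with $v=v^0$ on $\Gamma$ and $\|v-v_*\|_{L^2(U)}=r$. Then, for $u_{bd}=\chi v^0$ and all small $\eps$, $E_\eps$ has a local minimiser $u_\eps\in\mcA$ with $\|u_\eps-v_*\|_{L^2(U)}<r$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1: Splitting of the energy.} Let $\rho_\eps$ be a non-negative minimiser of the scalar problem with boundary data $\chi$. Then $\rho_\eps\in C^1(\overline\Omega)$ and $\rho_\eps\leq1$, so $\rho_\eps$ is superharmonic. It is therefore bounded below by the harmonic extension of $\chi$, which is continuous and positive on $\Omega\cup\Gamma$. Comparison with functions equal to $1$ outside a thin neighbourhood of $\partial\Omega$ shows that $\int W(1-\rho_\eps^2)\to0$. Hence $\rho_\eps\to1$ in measure.

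As in \cite{LM}, for $u\in\mcA$ and $v=u/\rho_\eps$ we have
\be\label{eq:split}
E_\eps(u)-E_\eps(\rho_\eps)\geq\frac12\int_\Omega\rho_\eps^2|\nabla v|^2+\frac1{2\eps^2}\int_\Omega\mcB(1-|u|^2,1-\rho_\eps^2),
\ee
with equality for $u=\rho_\eps v^0$. Indeed, for $u\in\rho_\eps v^0+C_c^\infty$, testing the equation of $\rho_\eps$ with $\rho_\eps(|v|^2-1)$ gives
\[
\int_\Omega|\nabla u|^2-|\nabla\rho_\eps|^2-\eps^{-2}W'(1-\rho_\eps^2)(|u|^2-\rho_\eps^2)=\int_\Omega\rho_\eps^2|\nabla v|^2 .
\]
By density and Fatou's lemma, this holds with ``$\geq$'' for all $u\in\mcA$.

\medskip
\noindent{\it Step 2: Constrained minimisation.} For small $\eps$, the weakly closed set $\{u\in\mcA:\|u-v_*\|_{L^2(U)}\leq r\}$ contains $\rho_\eps v^0$. Let $u_\eps$ minimise $E_\eps$ on this set, and put $v_\eps=u_\eps/\rho_\eps$. By \eqref{eq:split},
\[
\int_\Omega\rho_\eps^2|\nabla v_\eps|^2+\frac1{\eps^2}\int_\Omega\mcB(1-|u_\eps|^2,1-\rho_\eps^2)\leq\int_\Omega|\nabla v^0|^2 .
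\]
Suppose that $\|u_\eps-v_*\|_{L^2(U)}=r$ along a sequence $\eps\to0$. We have $v_\eps=v^0$ on $\Gamma$. By the lower bound on $\rho_\eps$ and the Poincar\'e inequality, $v_\eps$ is bounded in $H^1$ near every point of $\Omega\cup\Gamma$. Along a subsequence, $\rho_\eps\to1$ a.e., and $v_\eps\to v$ a.e., weakly in $H^1$ and strongly in $L^2$ near every such point.

Then $v=v^0$ on $\Gamma$, $\|v-v_*\|_{L^2(U)}=r$, and $\int_\Omega|\nabla v|^2\leq\int_\Omega|\nabla v^0|^2$. Since $\mcB(t,0)=W(t)$, Fatou's lemma gives $|v|=1$. This contradicts \eqref{eq:barrier}. So the constraint is inactive for small $\eps$, and $u_\eps$ is a local minimiser.
\end{proof}

We now describe the extremal configuration.

\begin{lemma}\label{lem:model}
Let $d\geq4$, $K=d-2$ and $\Sigma=\bS^{d-2}$. Let $\alpha\in(0,\frac\pi2)$ and $\ell\in(\frac\pi2-\alpha,\pi-\alpha)$ satisfy
\be\label{eq:cond}
\Lambda_d(\alpha,\ell)<1,\qquad A:=\cos2\alpha+\frac{\sin2\alpha}{2\ell}>0 .
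\ee
Put $\omega_\theta(\xi)=\xi\sin\theta-e\cos\theta$ and $\kappa=K\sin\alpha\cos\alpha/\ell$. Then $v_*=\omega_\alpha$ satisfies the hypotheses of Lemma \ref{lem:L2} for
\[
J(v)=\int_\Sigma|\nabla v|^2+\kappa\dist^2_{\bS^{d-1}}(v,\omega_{\alpha+\ell}).
\]
\end{lemma}

\begin{proof}
In this proof $s=\sin\alpha$, $c=\cos\alpha$ and $\nu=c\xi+se$. The tangential part of $-\Delta v_*$ is $Ksc\,\nu$, and the gradient of $\frac\kappa2\dist^2$ at $v_*$ is $-\kappa\ell\nu$. So $v_*$ is critical.

Write $X=\f\nu+T$, where $T$ is a tangent vector field on $\Sigma$. Then $\frac12\Hess\dist^2(X,X)=\f^2+\ell\cot\ell\,|T|^2$ and $|\nabla v_*|^2=Ks^2$. If $D$ is the covariant derivative of $\Sigma$ and $\tau$ is a tangent vector, then
\[
\partial_\tau X=(\partial_\tau\f)\nu-(T\cdot\tau)\xi+c\f\,\tau+D_\tau T .
\]
After an integration by parts we obtain
\[
I(X)=\int_\Sigma|\nabla\f|^2+KA\f^2+4c\,\f\Div T+|DT|^2+(1-\mu)|T|^2,\qquad\mu=Ksc\,(\tan\alpha-\cot\ell).
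\]
Note that $\mu=\Lambda_d(\alpha,\ell)\,s/(\ell c+\frac s2)<2$.

The form $I$ splits under the Hodge decomposition of $T$ and expansion in spherical harmonics. For divergence-free $T$, the Bochner formula gives $\int|DT|^2\geq(K-1)\int|T|^2$. This part of $I$ is positive definite because $\mu<2\leq K$. Constant functions $\f\neq0$ contribute positively because $A>0$.

It remains to consider $\f=x\Psi$ and $T=y\lambda^{-1/2}\nabla\Psi$, where $x,y\in\R$ and $\Psi$ is a normalised eigenfunction with eigenvalue $\lambda\geq K$. Then $\int|DT|^2=(\lambda-K+1)y^2$, and
\[
I(X)=(\lambda+KA)x^2-4c\sqrt\lambda\,xy+(\lambda-K+2-\mu)y^2 .
\]
The diagonal coefficients are positive. The determinant is $(\lambda+KA)(\lambda-K+2-\mu)-4c^2\lambda$. Since $1+A=2c^2+sc/\ell$, its value at $\lambda=K$ is
\[
\frac{2Ksc}\ell\big(1-\Lambda_d(\alpha,\ell)\big)>0.
\]
For $\lambda\geq K$ its derivative exceeds $K(1+A)-4c^2>0$. So it is positive for all $\lambda\geq K$.
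\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case we apply Lemma \ref{lem:GL} with $u_{bd}\cdot e\geq0$ and $u_{bd}\cdot e\not\equiv0$, and with a radius smaller than the $L^2(U)$ norm of the negative part of $v_*\cdot e$. The resulting local minimiser has $u_\eps\cdot e<0$ somewhere. By \eqref{eq:pos} it is not a minimiser.

\medskip
\noindent{\it Step 1: $d=2$ and $d=3$.} For $d=2$ let $\Omega=(0,1)$ and $v_*(x)=(\sin2\pi x,\cos2\pi x)$. Then $v_*=e$ on $\partial\Omega$, and with $P=0$ we have $I(\f v_*^\perp)=\int\f'^2$.

For $d=3$ we use the large harmonic map of Brezis and Coron \cite{BC}. Let $\Omega\subset\mathbb C$ be the unit disk and $\beta=\arccos(-\delta)$. Let $v_*$ be given, in the stereographic coordinate with pole $e$, by $\phi_*(z)=z\tan\frac\beta2$. Then $v_*\cdot e=\delta$ on $\partial\Omega$ and $v_*(0)=-e$. In this coordinate the Dirichlet integral of a map $\phi$ is the sum of $16\int|\partial_{\bar z}\phi|^2(1+|\phi|^2)^{-2}$ and a null Lagrangian. The second variation in a direction $\zeta\in H^1_0(\Omega;\mathbb C)$ is therefore a positive multiple of $\int|\partial_{\bar z}\zeta|^2(1+|\phi_*|^2)^{-2}$, which vanishes only for $\zeta=0$.

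In both cases Lemma \ref{lem:L2} gives \eqref{eq:barrier} with $\chi=1$, $U=\Omega$, $v^0=v_*$ and any small $r$.

\medskip
\noindent{\it Step 2: Choice of parameters for $d\geq4$.} We need \eqref{eq:cond} together with $-\cos(\alpha+\ell)\geq\delta$. For $d\geq6$, take $\alpha=\alpha_d$ and $\ell=\arccos(-\delta)-\alpha<\ell_d$. Then $\Lambda_d(\alpha,\ell)<1$. Since $-\frac12\leq\cos2\alpha<0$ and $\ell<\frac\pi4$, we also have $A>-\frac12+\frac{\sqrt3}\pi>0$. For $d=4,5$ we take the following values:
\[
\begin{array}{c|cc|ccc}
d&\alpha&\ell&\Lambda_d(\alpha,\ell)&A&-\cos(\alpha+\ell)\\\hline
4&1&1&0.95\ldots&0.03\ldots&0.416\ldots\\
5&1&0.85&0.96\ldots&0.11\ldots&0.275\ldots
\end{array}
\]
Let $\Sigma$, $J$, $\kappa$ and $v_*$ be as in Lemma \ref{lem:model}. By Lemma \ref{lem:L2} we can fix $r\in(0,|\Sigma|^{1/2}\cos\alpha)$ such that
\be\label{eq:Jr}
J(v)>J(v_*)\quad\text{whenever}\quad\|v-v_*\|_{L^2(\Sigma)}=r .
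\ee

\noindent{\it Step 3: The domain.} Let $H\subset\{p\in\R^2:p_1<0\}$ be a smooth bounded domain of area $1$ whose boundary contains a segment of $\{p_1=0\}$ centred at the origin. We attach to it a thin neck $N(\tau)=[0,1)\times(-\frac\tau2,\frac\tau2)$. For small $\eta>0$ let $\tau=\kappa\eta^2$. By rounding the corners of a slightly wider neck, choose a smooth domain $\mcD_\eta$ with
\[
H\cup N(\tau)\subset\mcD_\eta\subset H\cup N((1+\eta)\tau).
\]
Define the smooth domain
\[
\Omega_\eta=\big\{\big((1+\eta p_1)\xi,\ \eta p_2\big):\ \xi\in\Sigma,\ p\in\mcD_\eta\big\}\subset\R^{d-1}\times\R .
\]
In the coordinates $(\xi,p)$ the volume element is $\eta^2(1+\eta p_1)^K\,dp\,d\xi$, and
\be\label{eq:scaled}
\frac1{\eta^2}\int_{\Omega_\eta}|\nabla v|^2\,dx=(1+O(\eta))\int_\Sigma\int_{\mcD_\eta}\Big[\frac{|\nabla_pv|^2}{\eta^2}+|\nabla_\xi v|^2\Big]\,dp\,d\xi .
\ee
Let $\Gamma=\{p_1=1,\ |p_2|<\frac\tau2\}\subset\partial\Omega_\eta$, and choose $\chi\in C^\infty(\partial\Omega_\eta;[0,1])$ with $\{\chi>0\}=\Gamma$. Fix a disk $H'\Subset H$, and set
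\[
U=\{p\in H'\},\qquad r_\eta=\eta|H'|^{1/2}r,\qquad v^0(\xi,p)=\omega_{\alpha+\ell\max(p_1,0)}(\xi).
\]
We regard $v_*$ as a function on $U$ that does not depend on $p$, so that $v^0=v_*$ on $U$. The data $u_{bd}=\chi v^0=\chi\,\omega_{\alpha+\ell}$ are smooth and satisfy $u_{bd}\cdot e\geq\delta|u_{bd}|$. Also $v_*\cdot e=-\cos\alpha$, and $r_\eta<|U|^{1/2}\cos\alpha$ for small $\eta$. It only remains to verify \eqref{eq:barrier}, with radius $r_\eta$, for small $\eta$.

\medskip
\noindent{\it Step 4: The energy barrier.} By \eqref{eq:scaled},
\[
\frac1{\eta^2}\int_{\Omega_\eta}|\nabla v^0|^2\to\int_\Sigma\big(|\nabla v_*|^2+\kappa\ell^2\big)=J(v_*).
\]
Suppose that maps $v_\eta$ violate \eqref{eq:barrier} along a sequence $\eta\to0$. Then $\int_\Sigma\int_H|\nabla_pv_\eta|^2=O(\eta^2)$. The averages $\bar v_\eta(\xi)=\int_Hv_\eta(\xi,p)\,dp$ are bounded in $H^1(\Sigma)$, so a subsequence converges weakly to some $v$. By the Poincar\'e inequality on $H$, $v_\eta\to v$ in $L^2(\Sigma\times H)$. Hence $|v|=1$ and $\|v-v_*\|_{L^2(\Sigma)}=r$. Moreover,
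\be\label{eq:head}
\liminf\int_\Sigma\int_H|\nabla_\xi v_\eta|^2\geq\int_\Sigma|\nabla v|^2 .
\ee
H\"older's inequality and the trace embedding $H^1(H)\subset L^4(\partial H)$ give
\[
\frac1\tau\int_\Sigma\int_{-\tau/2}^{\tau/2}|v_\eta(\xi,0,p_2)-\bar v_\eta(\xi)|^2\,dp_2\,d\xi\leq\frac C{\sqrt\tau}\int_\Sigma\int_H|\nabla_pv_\eta|^2=O(\eta).
\]
For a.e. $(\xi,p_2)$ with $|p_2|<\frac\tau2$, the curve $p_1\in[0,1]\mapsto v_\eta(\xi,p_1,p_2)$ lies in $\bS^{d-1}$ and ends at $\omega_{\alpha+\ell}(\xi)$. Since $\dist^2$ is Lipschitz, it follows that
\begin{align*}
\int_\Sigma\int_{N(\tau)}\frac{|\nabla_pv_\eta|^2}{\eta^2}&\geq\frac\kappa\tau\int_\Sigma\int_{-\tau/2}^{\tau/2}\dist^2\big(v_\eta(\xi,0,p_2),\omega_{\alpha+\ell}(\xi)\big)\,dp_2\,d\xi\\
&\longrightarrow\kappa\int_\Sigma\dist^2(v,\omega_{\alpha+\ell}).
\end{align*}
Adding \eqref{eq:head}, we get $J(v)\leq J(v_*)$, which contradicts \eqref{eq:Jr}. We now fix a small $\eta$ and apply Lemma \ref{lem:GL} in $\Omega_\eta$.
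\end{proof}

\section{Harmonic map problem}\label{sec:HM}

Weakly harmonic maps can be discontinuous, so the unique continuation argument of Section \ref{sec:stable} is not available. We use instead the following fact from Ambrosio, Ponce and Rodiac \cite[Theorem 1.1]{APR}, which is elementary when $m=1$: if $\zeta$ and $\Delta\zeta$ belong to $L^1_{loc}(\Omega)$, then $\Delta\zeta=0$ a.e. on each level set of $\zeta$.

We also use \cite[Theorems 1.5 and 5.1]{INSZ}. Under \eqref{ass:bd} a minimising harmonic map exists. If moreover $u_{bd}\cdot e\not\equiv0$, then any weakly harmonic map in $\mcA$ with $u\cdot e>0$ a.e. is the unique minimiser.

\begin{proof}[Proof of Theorem \ref{thm:HM}]
A minimising harmonic map is stable. By the results just quoted, it suffices to show that every stable weakly harmonic map $u\in\mcA$ satisfies $u\cdot e\geq\delta_n$ a.e.

Apply Lemmas \ref{lem:id} and \ref{lem:prof} with $d=n$, $w=u$ and $q=|\nabla u|^2$. By stability, both terms of the integrand in \eqref{eq:id} vanish. Thus $\nabla\xi=0$ a.e. on $\Omega_\beta\setminus\{\theta=\alpha\}$. On $\{\theta=\alpha\}$ the function $u\cdot e$ equals the non-zero constant $-\cos\alpha$. Since $-\Delta(u\cdot e)=|\nabla u|^2\,u\cdot e\in L^1$, we get $\nabla u=0$ a.e. on this set. So $\nabla\xi=0$ a.e. on all of $\Omega_\beta$.

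Next, let $L\subset(0,\beta)$ be an interval on which $a<0$. Then $\nabla\theta=0$ a.e. on $\{\theta\in L\}$. Choose a continuous piecewise affine $\psi$ with $\psi(0)=0$, $\psi=0$ on $[\beta,\pi]$, and $\psi'=1$ on $(0,\beta)\setminus L$. Formula \eqref{eq:id} for the functions $(0,0,0,\psi)$ reads
\[
0=\int_{\Omega_\beta}\psi'(\theta)|\nabla\theta|^2\,dx=\int_{\Omega_\beta}|\nabla\theta|^2\,dx .
\]
Hence the function $(\delta_n-u\cdot e)_+=(\cos\theta-\cos\beta)_+$ has zero gradient. It belongs to $H^1_0(\Omega)$, so it vanishes. This proves that $u\cdot e\geq\delta_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Large solutions for harmonic maps in two dimensions}, Comm. Math. Phys. 92 (1983), 203--215.

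\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, \emph{On Brezis' open problem 2.2}, arXiv:2608.15957.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{IN} R. Ignat and L. Nguyen, \emph{Global minimality of the degree-one Ginzburg-Landau vortex solution in the unit ball in dimensions $n\geq2$}, arXiv:2609.35398.

\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{On the uniqueness of minimisers of Ginzburg-Landau functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 589--613; arXiv:1708.05040. Statement numbers refer to the arXiv version.

\bibitem{INSZ26} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{The Ginzburg-Landau system with general potential: maximum principle and gradient estimates}, arXiv:2606.04615.

\bibitem{IR} R. Ignat and M. Rus, \emph{Vortex sheet solutions for the Ginzburg-Landau system in cylinders: symmetry and global minimality}, arXiv:2301.11430.

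\bibitem{KS} R. V. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg-Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999), 1--26.

\bibitem{Leung} P.-F. Leung, \emph{On the stability of harmonic maps}, in Harmonic Maps, Lecture Notes in Math. 949, Springer, 1982, 122--129.

\bibitem{LZ} Y. Liu and L. Zhao, \emph{Stable solutions of the Ginzburg-Landau equation}, arXiv:2612.09577.

\bibitem{MTG} J. Markdahl, J. Thunberg and J. Gon\c{c}alves, \emph{Almost global consensus on the $n$-sphere}, IEEE Trans. Automat. Control 63 (2018), 1664--1675.

\bibitem{MB} A. D. McRae and N. Boumal, \emph{Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs}, SIAM J. Optim. 34 (2024); arXiv:2307.02941.

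\bibitem{SS} E. Sandier and I. Shafrir, \emph{On the uniqueness of minimizing harmonic maps to a closed hemisphere}, Calc. Var. Partial Differential Equations 2 (1994), 113--122.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. 78 (1984), 89--100.

\end{thebibliography}

\end{document}
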